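\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fH}{\mathfrak H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
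\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\re}{Re}

\title[Optimal Crossed Product Equivalence]{The Optimal Crossed Product Equivalence of Quantum Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a C$^*$-algebra of dimension $N\ge5$, and let $\ell$ be the least common multiple of its block sizes. For $N'\ge5$, we show that $M_k\otimes\cO(S_{N'}^+)$ is a twisted crossed product of $\cO(\Aut^+(B))$ by a finite group if and only if $N'=N$ and $\ell^2$ divides $k$. This sharpens a theorem of Brannan, Elzinga, Harris and Yamashita and gives its converse. Necessity holds for arbitrary trace-preserving actions, and follows from a rigidity theorem of Mostow type for finite index bimodules over $\cO(S_N^+)$.
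\end{abstract}
\maketitle

\section{Introduction}

Let $B=\bigoplus_{r=1}^mM_{n_r}$ have dimension $N$, and let $\Aut^+(B)$ be its quantum automorphism group \cite{Wa} with respect to the Plancherel trace. For $B=\bC^N$ this is the quantum permutation group $S_N^+$. Brannan, Elzinga, Harris and Yamashita proved in \cite[Theorem A]{BEHY} that there are trace-preserving actions of a finite Abelian group $\Gamma$ and an isomorphism of tracial $*$-algebras
\begin{equation}\label{eq:main}
\cO(\Aut^+(B))\rtimes\Gamma\rtimes\Gamma\cong M_k\otimes\cO(S_N^+).
\end{equation}
Their best value is $k=|\Gamma|=(n_1\cdots n_m)^2$. The underlying cocycle twist goes back to \cite{BBC} for $B=M_n$, and a twisted crossed product isomorphism for $N=4$ appears in \cite{KOT}.

Two questions remain. How small can $k$ be? And can such an isomorphism relate algebras with different values of $N$? Put
\[
\ell=\lcm(n_1,\dots,n_m),\qquad g=\gcd(n_1,\dots,n_m).
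\]
A \emph{twisted crossed product} of a tracial $*$-algebra $D$ by a finite group $G$ is a tracial $*$-algebra $\bigoplus_{x\in G}Dw_x$, where the $w_x$ are unitaries normalizing $D$, $w_e=1$, $w_xw_y\in Dw_{xy}$, and the trace vanishes on $Dw_x$ for $x\neq e$. The iterated crossed products constructed in \cite{BEHY} are of this form. All isomorphisms below preserve traces.

\begin{theoremAlph}[Proposition \ref{P:construct}, Theorem \ref{T:lower}]\label{THA}
There is an isomorphism \eqref{eq:main} with $\Gamma$ Abelian and $k=|\Gamma|=\ell^2$. Moreover, for $N,N'\ge5$ the following are equivalent:
\begin{enumerate}
\item $M_k\otimes\cO(S_{N'}^+)$ is isomorphic to a twisted crossed product of $\cO(\Aut^+(B))$ by a finite group;
\item $N'=N$ and $\ell^2$ divides $k$.
\end{enumerate}
\end{theoremAlph}

The construction is a short refinement of the one in \cite{BEHY}. The number $\ell$ already occurs in Verdon's construction of quantum bijections between $B$ and $\bC^N$ \cite{Ve}. Our main work is the converse, in which the actions need not respect the coproduct or the length filtration. We can also let the second action in \eqref{eq:main} move the subalgebra $\cO(\Aut^+(B))$.

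\begin{theoremAlph}[Theorem \ref{T:lower}, Corollary \ref{C:opt}]\label{THB}
Let $N,N'\ge5$. Suppose that $\cO(\Aut^+(B))\rtimes\Gamma\rtimes\Gamma\cong M_k\otimes\cO(S_{N'}^+)$ for some trace-preserving actions of a finite group $\Gamma$. Then $N'=N$, $k=|\Gamma|$, and $k$ is divisible by $\ell^2$ or by $\lcm(N,\ell^2/g^2)$. In particular, the least $k$ in \eqref{eq:main} is $\ell^2$ whenever $g$ and $\ell/g$ are coprime, and whenever $N\ge\ell^2$.
\end{theoremAlph}

It follows that the optimal $k$ in \eqref{eq:main}, maximized over all $B$ of dimension $N$, is
\[
\exp\big((2+o(1))(N\log N)^{1/3}\big),
\]
whereas the value from \cite{BEHY} can be as large as $4^{\lfloor N/4\rfloor}$.

The lower bounds come from a rigidity theorem. The algebra $\cO(S_N^+)$ has a distinguished derivation $\partial$. Every \emph{finite correspondence}, that is, a unitary bimodule which is finitely generated projective on both sides, has a canonical connection over $\partial$. These connections can be classified.

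\begin{theoremAlph}[Theorem \ref{T:rigid}]\label{THC}
Let $E$ be a nonzero finite correspondence between $\cO(S_N^+)$ and $\cO(S_{N'}^+)$, where $N,N'\ge5$. Then $N=N'$, and the left and right dimensions of $E$ agree. As a right module with connection, the completion of $E$ is a finite direct sum of copies of $(L^2(S_N^+),\partial)$ and of the modules $(u_{ij}L^2(S_N^+),u_{ij}\partial)$.
\end{theoremAlph}

The proof treats the dual of $S_N^+$ as a lattice in its Drinfeld double, in analogy with a closed hyperbolic $3$-manifold group. It adapts the irreducibility argument of Cowling and Steger \cite{CS}, and the idea of Bishop and Steger \cite{BS} that restricted unitary representations remember a lattice embedding. The analogue of $\partial$ for $O_n^+$ is studied in \cite{CFK,FV}, and the boundary we use is modelled on that of Vaes and Vergnioux \cite{VV}.

Our lower bounds concern the $*$-algebras, as does \eqref{eq:main}. We do not decide the question, raised in \cite{BEHY}, of whether $L^\infty(\Aut^+(B))\cong L^\infty(S_N^+)$. Outside the cases listed in Theorem \ref{THB}, that theorem determines the least $k$ for an arbitrary second action only up to a factor $g^2$.

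\subsection{Outline of the Paper}
Section \ref{S:prelim} contains preliminaries, and Section \ref{S:weyl} the explicit isomorphisms. In Section \ref{S:bimod} we construct $\partial$ and the principal series bimodules, and prove that they are irreducible. Section \ref{S:conn} introduces the canonical connection. Theorem \ref{THC} is proved in Section \ref{S:rigid}, and the lower bounds are deduced by Clifford theory in Section \ref{S:opt}.

\section{Preliminaries}\label{S:prelim}

Except in Proposition \ref{P:construct}, we assume $N\ge5$. Put $A=\cO(S_N^+)$, $M=L^\infty(S_N^+)$ and $A_B=\cO(\Aut^+(B))$. We write $h,\varepsilon,S$ for the Haar trace, counit and antipode, and use Sweedler notation. Constants $K$ and polynomial bounds $\poly(\cdot)$ may depend on the fixed data.

\subsection{Quantum Permutation Groups}
The algebra $A$ is generated by the entries of the universal magic unitary $u=(u_{ij})$. Define $\kappa>0$ by $2\cosh\kappa=\sqrt N$, and put $q=e^{-\kappa}$. We use the following known facts.
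\begin{itemize}
\item The category $\Rep S_N^+$ is the integer spin part of $\Rep SU_q(2)$ \cite{Ba}. The irreducible representation $(u^r,V_r)$ of spin $r$ has dimension $d_r=\sinh x_r/\sinh\kappa$, where $x_r=(2r+1)\kappa$, and $u=u^0\oplus u^1$.
\item The numbers $h(u_{i_1j_1}\cdots u_{i_nj_n})$ are the entries of the projection $p_n$ onto the fixed vectors of $u^{\otimes n}$, and these vectors have a basis indexed by noncrossing partitions \cite{BC}. In particular, $\chi=\sum_iu_{ii}$ has the free Poisson law on $[0,4]$.
\item Let $A_r$ be the coefficient space of $u^r$ and $A_{\le r}=\bigoplus_{j\le r}A_j$. Then \emph{rapid decay} holds: $\|a\|\le\poly(r)\|a\|_2$ in $M$ for $a\in A_{\le r}$ \cite{Br}.
\end{itemize}

For a functional $f$ on $A$, put $f_r=(f(u^r_{ij}))\in B(V_r)$. The norm of $f$ on $(A_r,\|\cdot\|_2)$ is
\begin{equation}\label{eq:dualnorm}
(d_r\Tr f_r^*f_r)^{1/2}\le d_r\|f_r\|.
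\end{equation}
The map $a\mapsto f(a_{(1)})a_{(2)}$ is called a \emph{multiplier}.

Let $\Lambda$ be the operator on $L^2M$ which equals $x_r$ on $A_r$. We use the same letter for the natural endomorphism of representations which equals $x_r$ on $V_r$. The fusion rules give, for every odd function $f$,
\begin{equation}\label{eq:walk}
\sum_{i,j}u_{ij}\frac{f(\Lambda)}{\sinh\Lambda}u_{ij}=\frac{f(\Lambda-2\kappa)+2f(\Lambda)+f(\Lambda+2\kappa)}{\sinh\Lambda}.
\end{equation}
The next lemma is a variant of the estimates in the appendix of \cite{VV}. Subscripts indicate the tensor factors on which $\Lambda$ acts.

\begin{lemma}\label{L:TL}
For fixed finite dimensional representations $U,U'$, the operator $\Lambda_{123}-\Lambda_{12}-\Lambda_{23}+\Lambda_2$ on $U\otimes V_r\otimes U'$ has norm $O(1/d_r)$.
\end{lemma}

\begin{proof}
We work in $\Rep SU_q(2)$ and allow half-integer spins. By telescoping we may take $U=U'=V_{1/2}$. The operator vanishes on the components of spin $r\pm1$. On the two-dimensional multiplicity space of spin $r$ it equals $2\kappa(p+p'-1)$, where $p$ and $p'$ project onto $V_{r-1/2}\otimes V_{1/2}$ and $V_{1/2}\otimes V_{r-1/2}$. By Wenzl's recursion, the cosine of the angle between these two lines is $1/d_r$. So the norm is $2\kappa/d_r$.
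\end{proof}

\subsection{Yetter--Drinfeld Modules}
A \emph{YD module} is a Hilbert space $H$ with a $*$-representation of $A$ and a unitary representation of $S_N^+$, such that the coaction $\delta\xi=\xi_{(-1)}\otimes\xi_{(0)}$ on algebraic vectors satisfies
\[
\delta(a\xi)=a_{(1)}\xi_{(-1)}S(a_{(3)})\otimes a_{(2)}\xi_{(0)}.
\]
These are the unitary half-braidings on ind-objects of $\Rep S_N^+$. They admit tensor products and, since $h$ is a trace, conjugates. A YD module gives an $M$-bimodule $H\otimes L^2M$, with $a(\xi\otimes b)c=a_{(1)}\xi\otimes a_{(2)}bc$. These are exactly the \emph{bicovariant} bimodules, those with compatible left and right translation actions of $S_N^+$; the space $H$ consists of the right-invariant vectors. The \emph{spin} of an element of $A$ refers to the coaction $a\mapsto a_{(1)}S(a_{(3)})\otimes a_{(2)}$, for which $A_r\cong V_r\otimes V_r$.

Part (2) below is a Howe--Moore property; compare \cite{ALW}.

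\begin{lemma}\label{L:HM}
Let $H$ be a YD module. Let $f^{ij}$ be the coefficients of $A$ between orthonormal bases of two finite dimensional subrepresentations of $H$.
\begin{enumerate}
\item The matrix $\sum_{i,j}(f^{ij}_r)^*f^{ij}_r$ is scalar for every $r$.
\item If $H$ contains no trivial YD submodule, then $\|f^{ij}_r\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum is a coefficient of $\bar H\otimes H$ between $S_N^+$-invariant vectors of the form $\sum\bar\xi_i\otimes\xi_i$, so it is central. For (2) we may take the two subrepresentations equal. The scalar is then $\int\chi_r(t)d_r^{-1}\,d\nu(t)$, where $\nu$ is a spectral measure of $\chi$ on $[0,N]$ and $\chi_r$ is the character of $u^r$, written as a polynomial in $\chi$. It tends to $\nu(\{N\})$. If this limit is nonzero, then $H$ has a nonzero Hilbert--Schmidt YD endomorphism, and hence a nonzero finite dimensional YD submodule.

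Such a module is trivial. This is a categorical statement, so we check it for $SO_q(3)$, where finite dimensional $*$-representations factor through the torus. The half-braiding with $V_1$ therefore has the form $e_j\otimes\xi\mapsto T^j\xi\otimes e_j$ in a weight basis, with $T$ unitary. Commutation with $\Delta(\mathsf E)=\mathsf E\otimes\mathsf K+\mathsf K^{-1}\otimes\mathsf E$, tested on $e_0\otimes\xi$, gives $T\mathsf K=\mathsf K^{-1}$. As $\mathsf K>0$, we get $T=\mathsf K=1$.
\end{proof}

\subsection{Finite Correspondences}
Our tracial $*$-algebras are unital, with faithful trace and bounded GNS representation.

\begin{definition}
A \emph{finite $D$-$D'$ correspondence} is a bimodule $E$ with an inner product, which is isometrically isomorphic to $pD'^{\,n}$ as a right module and to $D^{n'}p'$ as a left module, for some projections $p\in M_n(D')$ and $p'\in M_{n'}(D)$.
\end{definition}

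This class is closed under direct sums, conjugates and relative tensor products. The completion of $E$ is denoted by $\cE$, and $\End(\cE)$ is its algebra of bounded bimodule endomorphisms. Tensor products of bimodules are taken over the middle algebra.

\section{Isomorphisms from Weyl Systems}\label{S:weyl}

The improvement over \cite{BEHY} comes from using one group, with elementary Abelian Sylow subgroups, for all blocks at once. Write $\ell=\prod p^{\nu_p}$, and give $Z=\prod\bZ_p^{\nu_p}$ its coordinatewise self-duality $\langle\cdot,\cdot\rangle$. Put $\Gamma=Z\times Z$. The Weyl operators $W_{(a,b)}\delta_z=\langle b,z\rangle\delta_{z+a}$ form a basis of $M_\ell$, and a projective representation of $\Gamma\cong\hat\Gamma$ with some cocycle $\omega$.

Choose a coordinate subgroup $Z_r\subset Z$ of order $n_r$, and let $Z_r'$ be the complementary one. Put $\Gamma_r=Z_r^2$ and $\Gamma_r'=Z_r'^2$. The cocycle $\omega$ is nondegenerate on both. The group $\Gamma$ acts on the $N$-point set $X=\coprod_rX_r$, where $X_r=\Gamma/\Gamma_r'$.

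\begin{proposition}\label{P:construct}
We have $A_B\rtimes\Gamma\rtimes\Gamma\cong M_{\ell^2}\otimes A$. For every multiple $k$ of $\ell^2$, the algebra $M_k\otimes A$ is a twisted crossed product of $A_B$ by a finite Abelian group.
\end{proposition}

\begin{proof}
As a $\hat\Gamma$-graded algebra, $C(X)=\bigoplus_r\bC[\Gamma_r]$. Its twist by $\omega$ is therefore $B$, and the uniform state becomes the Plancherel trace. Twisting commutes with taking quantum automorphism groups \cite[Theorem 3.3]{BEHY}. Hence $A_B$ is the twist of the $\hat\Gamma^2$-graded algebra $A$ by $\omega\times\bar\omega$, and it has the same Haar functional. In other words, $A_B$ is the tracial subalgebra of $M_\ell\otimes M_\ell\otimes A$ spanned by the elements $W_x\otimes\overline{W_y}\otimes a$ with $a$ of degree $(x,y)$.

The unitaries $w_{(x,y)}=W_x\otimes\overline{W_y}\otimes1$ normalize $A_B$, and
\[
M_{\ell^2}\otimes A=\bigoplus_{z\in\Gamma^2}A_Bw_z
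\]
is an orthogonal decomposition. This is a twisted crossed product. The shift operators among the $w_z$ form a copy of $Z^2=\Gamma$, and so do the diagonal ones. The two copies commute up to scalars, so adjoining them one after the other gives the iterated crossed product. Finally, for $k=j\ell^2$ we tensor with $M_j$, which is a twisted group algebra of $\bZ_j^2$.
\end{proof}

We shall also need a self-duality of $A$, a form of Kramers--Wannier duality. Index the generators $u_x$ by $x\in\bZ_N^2$.

\begin{proposition}\label{P:fourier}
There is a finite $A$-$A$ correspondence $F$, free of rank $N$ on each side, which equals $\bigoplus_xu_xA$ as a right module and has left action
\begin{equation}\label{eq:fourier}
\phi(u_a)_{xy}=N^{-1}\langle a,y-x\rangle u_xu_y.
\end{equation}
\end{proposition}

\begin{proof}
Let $D=A\rtimes\bZ_N^2$, with $w_xu_yw_x^*=u_{x+y}$ and trace $\tau$. Put $e=u_0$ and $f_a=N^{-2}\sum_x\langle a,x\rangle w_x$. The translates of $e$ along either axis sum to $1$. Hence $Nf_aef_b=\delta_{ab}f_a$ whenever $a$ and $b$ share a coordinate, and the elements $\hat u_a=Nef_ae$ form a magic unitary in $eDe$. They generate $eDe$, since $e$ and the $f_a$ generate $D$. With cyclic indices,
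\[
N\tau(\hat u_{a_1}\cdots\hat u_{a_n})=N^{-n-1}\sum_{x_1,\dots,x_n}\prod_j\langle a_j,x_{j+1}-x_j\rangle\,h(u_{x_1}\cdots u_{x_n}).
\]
This is an entry of $Tp_nT^t$, where $T(\mathbf a,\mathbf i)=N^{-(n+1)/2}\prod_j\langle a_j,i_{j+1}-i_j\rangle$ for $\mathbf a,\mathbf i\in\bZ_N^n$. The operator $T$ is isometric on translation-invariant tensors. It sends the vector of a noncrossing partition to a positive multiple of the vector of its Kreweras complement, as one sees by removing interval blocks. Thus $Tp_nT^t=p_n$, and $u_a\mapsto\hat u_a$ is a trace-preserving isomorphism $A\cong eDe$. Now take
\[
F=eD=\bigoplus_xw_{-x}u_xA=\bigoplus_ieDe\,w_{(i,0)}.\qedhere
\]
\end{proof}

\section{The Harmonic Derivation and the Principal Series}\label{S:bimod}

\subsection{The Harmonic Derivation}
Let $A^e=A\otimes A^{\mathrm{op}}$, and let $\fA$ be its norm closure in $M\bar\otimes M^{\mathrm{op}}$. We embed $A$ in $A^e$ by the trace-preserving homomorphism $\ad(a)=a_{(1)}\otimes S(a_{(2)})^{\mathrm{op}}$. In this way $M_N(A)$ acts on $N$-tuples of vectors in any bimodule. Put
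\[
\cP\xi=N^{-1}\ad(\chi)\xi=N^{-1}\sum_{i,j}u_{ij}\xi u_{ij}.
\]
On every Hilbert space representation of $\fA$ we have
\begin{equation}\label{eq:gap}
\|\cP\|\le4/N<1.
\end{equation}

Let $e_+\in M_N(A)$ have all entries equal to $1/N$, and let $e_-=\operatorname{diag}(u_{ii})$. Derivations $d$ from $A$ into a bimodule correspond bijectively to $N$-tuples $v$ with
\begin{equation}\label{eq:cocycle}
uv=v,\qquad e_-v=0,
\end{equation}
through $v_i=\sum_jd(u_{ij})u_{ij}$ and $d(u_{ij})=[v_i,u_{ij}]$; compare \cite[Section 8]{FKS}. Indeed, a derivation of the $i$th row algebra is implemented by a unique $v_i$ with $\sum_ju_{ij}v_iu_{ij}=0$. These derivations respect the column relations exactly when $[v_i,u_{ij}]=[c_j,u_{ij}]$ with $c_j=\sum_lv_lu_{lj}$, and this says that $uv=v$. We call $d$ \emph{harmonic} if also $e_+v=0$, that is, $\sum d(u_{ij})u_{ij}=0$, or equivalently $\sum u_{ij}d(u_{ij})=0$.

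The moment $(\Tr\otimes h)(u^n)$ is the trace of the cyclic rotation on the range of $p_n$. It counts rotation-invariant noncrossing partitions, so it equals $1$ for $n=1$ and $2$ for $n\ge2$. The spectral measure of $u$ is therefore
\begin{equation}\label{eq:law}
2\delta_1+(N-2-2\cos\theta)\frac{d\theta}{2\pi}.
\end{equation}
We have $ue_\pm=e_\pm$ and $\|e_+e_-e_+\|=4/N<1$. Hence $e=e_+\vee e_-$ belongs to $M_N(C^r(S_N^+))$ and has trace $2$, so it is the eigenprojection of $u$ at $1$. Put
\[
g_\lambda=\lambda^{1/2}(1+\lambda-u)^{-1}(1-e),\qquad\lambda>0.
\]
By \eqref{eq:law}, $\|g_\lambda\|_2^2\to(N-4)/2>0$ as $\lambda\downarrow0$.

Fix an ultrafilter converging to $0$, the same for all $N$. Let $\cH$ be the separated completion of the space of rows $x\in(A^e)^N$ for the seminorm
\begin{equation}\label{eq:norm}
\|x\|=c\lim_\lambda\|xg_\lambda\|_2,
\end{equation}
where $c>0$ is chosen below. It is a nonzero representation of $\fA$. The basis rows $v_i$ satisfy $uv=v$ and $ev=0$, so they define a nonzero harmonic derivation $\partial\colon A\to\cH$.

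\begin{lemma}\label{L:der}
The bimodule $\cH=H\otimes L^2M$ is bicovariant, and $\partial$ is equivariant. There is an antiunitary involution $\mathcal J$ of $\cH$ with $\mathcal J(a\,\partial b)=\partial(b^*)a^*$. For a suitable $c$,
\[
L_0:=\partial^*\partial=\psi(\Lambda),\qquad\psi(x)=x\coth x-\kappa\coth\kappa.
\]
Spin $1$ has multiplicity one in $H$, and the coefficients $f$ of $H$ between vectors in $\sum_i\ad(A)v_i$ satisfy $\|f_r\|=O(1/d_r)$.
\end{lemma}

\begin{proof}
Make the free bimodule $(A^e)^N$ bicovariant by declaring $v_i$ to be right-invariant, with $\delta v_i=\sum_ju_{ij}\otimes v_j$. The trace inner product is invariant. The magic relations show that right multiplication by $u$ and by $e_\pm$ is equivariant. So \eqref{eq:norm} is invariant, and $\partial u_{ij}=[v_i,u_{ij}]$ is equivariant. We write $\partial a=\eta(a_{(1)})\otimes a_{(2)}$, where $\eta\colon A\to H$ is an equivariant cocycle with range $\sum_i\ad(A)v_i$.

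The antilinear automorphism $a\otimes b^{\mathrm{op}}\mapsto b^*\otimes a^{*\mathrm{op}}$ of $A^e$, applied entrywise, sends $u$ to $u^*$ and fixes $e_\pm$. Hence it fixes $g_\lambda g_\lambda^*$, and $\mathcal J(av_ib)=-b^*v_ia^*$ is isometric. It follows as in \cite{CiS} that the $M$-valued inner product is
\begin{equation}\label{eq:carre}
2\langle\partial a,\partial b\rangle_M=L_0(a^*)b+a^*L_0(b)-L_0(a^*b).
\end{equation}

By equivariance, $L_0$ is a function of $\Lambda$ vanishing on $A_0$. By \eqref{eq:carre}, $\sum\langle\partial u_{ij},\partial u_{ij}\rangle_M$ is a positive scalar, and by harmonicity it equals $\sum u_{ij}L_0u_{ij}-NL_0$. In view of \eqref{eq:walk}, this determines $L_0$ up to a factor. Taking $f(x)=x\cosh x$ in \eqref{eq:walk} shows that $\psi(\Lambda)$ is a solution.

The spin $1$ part of $A_{\le r}$ has multiplicity $r$. Since the law of $\chi$ has no atoms, it is spanned by the elements $(u_{ii}-u_{jj})\chi^n$ with $n<r$. As $\eta(a\chi)=N\eta(a)$, spin $1$ occurs once in $H$.

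Finally, let $a,b\in\ker\varepsilon$. Applying $\varepsilon$ to \eqref{eq:carre} gives $\langle\eta(a^*),x\eta(b)\rangle=-\frac12\varepsilon L_0(axb)$. For this coefficient, $f_r$ is a slice of $-\frac12\psi(\Lambda_{123})$ over the outer factors. The slice kills $\Lambda_{12}$, $\Lambda_{23}$ and scalars. Since $\psi(x)=x+\text{const}+O(xe^{-2x})$, Lemma \ref{L:TL} gives the estimate.
\end{proof}

\begin{lemma}\label{L:RD}
Let $\zeta\in\cH_{\le m}:=\eta(A_{\le m})\otimes A_{\le m}$. Then the maps $a\mapsto\zeta a$, $a\mapsto a\zeta$ and $a\mapsto\langle\zeta,\partial a\rangle_M$ on $L^2M$ have norm at most $\poly(m)\|\zeta\|$.
\end{lemma}

\begin{proof}
Write $\zeta=\sum\xi_i\otimes c_i$ with the $\xi_i$ orthonormal. Rapid decay gives $\sum\|c_i\|^2\le\poly(m)\|\zeta\|^2$. This proves the first bound, and the second follows because $\mathcal J\cH_{\le m}\subset\cH_{\le3m}$.

For the third bound it suffices to estimate $(P\otimes1)\partial$, where $P$ projects onto $\eta(A_{\le m})$. By Schur's lemma, its norm $\nu_r$ on $A_r$ equals the norm of the matrix $(P\eta(u^r_{ij}))$. Clearly $\nu_r^2\le\psi(x_r)$. The representation of $A$ on $H$ extends to the reduced C$^*$-algebra, so its coefficients between unit vectors have norm at most $\poly(r)$ on $(A_r,\|\cdot\|_2)$. Let $f^{ij}$ be the coefficients between orthonormal bases of $\eta(A_1)$ and $PH$. Since $\dim PH=O(d_m^2)$, Lemma \ref{L:HM}(1) and \eqref{eq:dualnorm} give
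\[
\Big\|\sum(f^{ij}_r)^*f_r^{ij}\Big\|\le\poly(r)\,d_m^2/d_r^2.
\]
The cocycle identity for $u^{r+1}\subset u^r\otimes u^1$ now yields $\nu_{r+1}\le\nu_r+\poly(r)d_m/d_r$. Summing over $r\ge m$, we obtain $\sup_r\nu_r\le\poly(m)$.
\end{proof}

\subsection{The Boundary and the Principal Series}
For $a\in A$ and $s\in\bC$, put $\gamma_s(a)=e^{s\Lambda}ae^{-s\Lambda}$. If $a\in A_{\le r}$, this is a Laurent polynomial in $e^{2\kappa s}$ with exponents in $[-r,r]$. Let $\cT_0$ be the $*$-algebra generated by these operators. Let $\cT$ be the C$^*$-algebra generated by $\cT_0$ and the compact operators $\mathbb K$, and put $\cB=\cT/\mathbb K$. A superscript $\circ$ denotes the mirror objects, built from right multiplication.

By Lemma \ref{L:TL}, $e^{s(\Lambda_{123}-\Lambda_{23})}-e^{s(\Lambda_{12}-\Lambda_2)}=O(1/d_r)$. The two terms compute the two orders in which $\gamma_s(a)$ and a right multiplication can be applied to $A_r$. Hence commutators between $\cT_0$ and $\cT_0^\circ$ are $O(1/d_r)$ on $A_r$, and $[\cT,\cT^\circ]\subset\mathbb K$.

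Let $\tr_r$ be the normalized trace on $A_r$. Let $t_{ij}\in\cT_0^\circ$ be the part of right multiplication by $u_{ij}$ which raises $r$. The sums $\sum t_{ij}t_{ij}^*$ and $\sum t_{ij}^*t_{ij}$ are scalar on each $A_r$, and bounded below for $r\geq1$. Commuting $y\in\cT_0$ past $t_{ij}$ therefore gives $\tr_{r+1}(y)-\tr_r(y)=O(1/d_r)$. Thus $\varphi=\lim_r\tr_r$ is a state on $\cB$. It extends $h$. Since $d_{r+1}/d_r\to e^{2\kappa}$, it satisfies the KMS condition $\varphi(yy')=\varphi(y'\gamma_{-2}(y))$.

Let $\cN\supset M$ be the GNS von Neumann algebra of $\varphi$, with cyclic vector $\Omega$. Define $\beta_0$ on $L^2\cN$ by $e^{s\beta_0}y\Omega=\gamma_s(y)\Omega$. Then $\Omega y=\gamma_{-1}(y)\Omega$, and \eqref{eq:walk} gives
\begin{equation}\label{eq:eigen}
\sum_{i,j}\gamma_s(u_{ij})\gamma_{-1}(u_{ij})=4\cosh^2(\kappa s)\quad\text{in }\cB.
\end{equation}

For $s\in i\bR$, let $\cH_s$ be the $A$-bimodule $L^2\cN$ with left action twisted by $\gamma_s$. Conjugation by left and right translations acts on $\cT_0$, commutes with $\gamma$, and preserves $\varphi$. So $\cH_s=H_s\otimes L^2M$ is bicovariant. The right-invariant elements of $\cT_0$ are multipliers, and $B(V_r)\cong V_r\otimes V_r$ is multiplicity free. Hence every spin has multiplicity at most one in $H_s$, whose underlying representation of $S_N^+$ does not depend on $s$.

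Write $\pi_s$ for the action of $A$ on $H_s$. We have $\pi_s(a)\Omega=\gamma_{s+1}(a_{(1)})S(a_{(2)})\Omega$, which makes sense for all $s\in\bC$. The vector $\Omega$ is invariant, and by \eqref{eq:eigen} it is an eigenvector of $\chi$. The fusion rules then give
\begin{equation}\label{eq:spherical}
\langle a\Omega,e^{(s-1)\beta_0}b\Omega\rangle=\langle a,\Phi_s(\Lambda)b\rangle,\qquad\Phi_s(x)=\frac{\sinh sx}{\sinh s\kappa}\,\frac{\sinh\kappa}{\sinh x}.
\end{equation}
Note that $\psi=\frac{d}{ds}\Phi_s|_{s=1}$.

The next formula is the known one for the intertwiners of the quantum Lorentz group (see \cite{VY}). We derive it in the present model.

\begin{lemma}\label{L:KS}
Let $P_j$ be the projection onto spin $j$ in $H_s$, tensored with the identity of $L^2M$. Then
\begin{equation}\label{eq:KS}
I_s=\sum_{j\ge0}\ \prod_{i=1}^j\frac{\sinh((i-s)\kappa)}{\sinh((i+s)\kappa)}\,P_j
\end{equation}
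is a unitary bimodule map $\cH_s\to\cH_{-s}$ for $s\in i\bR$. The vector $\Omega$ is cyclic if $\cosh\kappa s\neq0$.
\end{lemma}

\begin{proof}
Put $r=\lceil j/2\rceil$, so that spin $j$ occurs exactly once in $A_{\le r}$. On this copy, $a\mapsto\pi_s(a)\Omega$ is a fixed map times a Laurent polynomial $c_j(s)$ in $e^{2\kappa s}$, with exponents in $[-r,r]$. This polynomial is nonzero, because $h$ is an average of the states $\langle\Omega,\pi_s(\cdot)\Omega\rangle$ over $s\in i\bR$. We find its $2r$ zeros.

Up to sign, the Casimir $C=2\cosh\Lambda$ is given by a spin $1/2$ loop encircling a representation. On $U\otimes V_n$, cut the loop at the two points between the factors. This shows that the slices of $C$ over $U$ lie in an image of $V_{1/2}\otimes V_{1/2}=V_0\oplus V_1$ in $B(V_n)$. The slices of $C^m$ therefore have spin at most $m$, so $a_{(1)}C^mS(a_{(2)})=0$ when $a$ has spin $j>m$. Multiplying on the left by $C^{-m}$, we get $\gamma_{-m}(a_{(1)})S(a_{(2)})=0$ in $\cB$. Hence $c_j$ vanishes at $s=-1,\dots,-j$. For even $j$ these are all the zeros.

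Let $j=2r-1$. The words $u_{i_1j_1}\cdots u_{i_rj_r}$ with $i_r=j_r$ give an equivariant map $(\bC^N)^{\otimes j}\to A_{\le r}$. Its component $V_j\to V_r\otimes V_r$ is the Temperley--Lieb trivalent vertex, which is nonzero. So our copy of spin $j$ lies in $\sum_iAu_{ii}$. If $\cosh\kappa s=0$, then $\pi_s(\chi)\Omega=0$, and hence $\pi_s(u_{ii})\Omega=0$ for all $i$. This gives the last zero.

Thus $c_j(s)$ is proportional to $\prod_{i=1}^j\sinh((i+s)\kappa)$, with an extra factor $\cosh\kappa s$ for odd $j$. This proves cyclicity. Since $\Phi_s=\Phi_{-s}$, the map $\pi_s(a)\Omega\mapsto\pi_{-s}(a)\Omega$ is a unitary intertwiner when $\cosh\kappa s\ne0$, and it acts on spin $j$ by $c_j(-s)/c_j(s)$. The remaining values of $s$ follow by continuity.
\end{proof}

\subsection{Irreducibility}
Call $s\in i\bR$ \emph{generic} if $e^{4\kappa s}\neq1$.

\begin{proposition}\label{P:CS}
Let $\mathcal L$ be $\cH$, or $\cH_s$ with $s$ generic. For every finite correspondence $E$ with left algebra $A$,
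\[
\End(\mathcal L\otimes\cE)=1\otimes\End(\cE).
\]
\end{proposition}

\begin{proof}
In this proof, $H$ denotes the YD module of $\mathcal L$. Let $\tilde M$ be the commutant of the right action on $\cE$, and let $\rho$ be the adjoint representation of $A$ on $L^2\tilde M$. An endomorphism $T$ lies in $B(H)\bar\otimes\tilde M$, and $Q\xi=T(\xi\otimes1)$ is an $A$-intertwiner $H\to H\otimes\rho$. It suffices to show that $Q\xi=\xi\otimes z$ for a fixed vector $z$.

For a representation $\rho$, let $\Ind\rho$ be the YD module $L^2M\otimes\rho$, with coaction $\Delta\otimes\mathrm{id}$ and action $a(b\otimes z)=a_{(1)}bS(a_{(3)})\otimes a_{(2)}z$. The coaction $\delta\colon H\to\Ind H$ is a YD morphism. The map $\xi\otimes b\otimes z\mapsto\xi_{(-1)}b\otimes\xi_{(0)}\otimes z$ is a unitary YD isomorphism $H\otimes\Ind\rho\to\Ind(H\otimes\rho)$. So $(1\otimes Q)\delta$ gives a YD morphism
\[
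\tilde Q\colon H\to H\otimes\Ind\rho.
\]
The trivial part of $\Ind\rho$ consists of the vectors $1\otimes z$ with $z$ invariant. Let $H^\perp$ be its orthogonal complement. We claim that there is no nonzero $A$-intertwiner $H\to H\otimes H^\perp$.

The coefficients of $H$ between vectors in a dense subspace are $O(1/d_r)$. This holds by Lemma \ref{L:der} for $\cH$, and by \eqref{eq:spherical} and cyclicity for $\cH_s$. By Lemma \ref{L:HM}(2), the coefficients $f$ of $H\otimes H^\perp$ between vectors in a dense subspace satisfy $\|f_r\|=o(1/d_r)$. Then \eqref{eq:dualnorm} gives
\begin{equation}\label{eq:small}
|f(y)|\le o(\sqrt n)\,\|y\|_2\qquad(y\in A_{\le2n}).
\end{equation}

For $\mathcal L=\cH$, consider
\[
y_n=\frac1n\sum_{j=1}^nu^j\Big(1-\frac{e_++e_-}2\Big)^n\in M_N(A_{\le2n}).
\]
These elements are contractions in every representation, and $y_nv=v$. The last factor converges to $1-e$ exponentially fast in the reduced norm, so $\|y_n\|_2=O(n^{-1/2})$ by \eqref{eq:law}. By \eqref{eq:small}, $y_n\to0$ weakly on $(H\otimes H^\perp)^N$. Hence any intertwiner kills the generators $v_i$.

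For $\mathcal L=\cH_s$, applying \eqref{eq:small} to $\chi^n$ shows that $\chi\le4$ on $H\otimes H^\perp$. Write $\chi=2+2\cos\theta$, and let $\theta_0\in(0,\pi)$ correspond to the eigenvalue of $\Omega$. The same argument now applies to $\Omega$ and the following polynomials in $\chi$:
\[
y_n=\sum_{j\le n}\cos j\theta_0\cos j\theta\Big/\sum_{j\le n}\cos^2j\theta_0.
\]
This proves the claim.

So $\tilde Q$ maps $H$ into a multiple of $H$. Since $H$ is generated by a spin of multiplicity one, $\tilde Q\xi=\xi\otimes1\otimes z$ for some $z$. This means that $Q\xi=\xi\otimes z$.
\end{proof}

Taking conjugates gives the mirror statement, with the correspondence on the left.

\section{Connections on Finite Correspondences}\label{S:conn}

Let $E$ be a finite $A$-$A'$ correspondence, where $A'=\cO(S_{N'}^+)$ and $N'\ge5$. Primes denote the objects attached to $N'$. Write $E=pA'^{\,n}$, with left action $\phi\colon A\to\tilde A=pM_n(A')p$. Since $\phi$ extends to the reduced C$^*$-algebras, $\tilde\cH=pM_n(\cH')p$ is a representation of $\fA$.

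A \emph{right connection} is a linear map $\nabla\colon E\to\cE\otimes\cH'$ with $\nabla(\xi b)=\nabla(\xi)b+\xi\otimes\partial'b$. We call it \emph{harmonic} if $\sum u_{ij}\nabla(u_{ij}\xi)=N\nabla\xi$. The second statement below is the key consequence of the definition \eqref{eq:norm}.

\begin{proposition}\label{P:conn}
There is a unique harmonic right connection $\nabla$ on $E$. Moreover, there is a bounded bimodule map $\sigma\colon\cH\otimes\cE\to\cE\otimes\cH'$ such that
\[
\nabla(a\xi)=a\nabla\xi+\sigma(\partial a\otimes\xi).
\]
\end{proposition}

\begin{proof}
The right connections are the maps $\nabla\xi=p\,\partial'\xi+\zeta\xi$ with $\zeta\in\tilde\cH$. Consider the derivation $d(a)=p\,\partial'(\phi(a))p$. Harmonicity says that $\zeta=\zeta_1+\cP\zeta$, where $\zeta_1=N^{-1}\sum u_{ij}d(u_{ij})$. By \eqref{eq:gap}, the unique solution is
\begin{equation}\label{eq:zeta}
\zeta=\sum_{j\ge0}\cP^j\zeta_1.
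\end{equation}
Put $\tilde\partial x=p\,\partial'(x)p+[\zeta,x]$ for $x\in\tilde A$. Then $\nabla(x\xi)=x\nabla\xi+\tilde\partial(x)\xi$, and $\tilde\partial\phi$ is a harmonic derivation. If $v^d$ is the tuple of $d$, then the tuple of $\tilde\partial\phi$ is $(1-e)v^d$, because the tuples of inner derivations lie in the range of $e$.

By \eqref{eq:cocycle}, the universal derivation of $A'$ takes values in the quotient of $\mathcal R=(A'^e)^{N'}$ by the rows of $u'-1$ and $e_-'$. The formula for $d$ also defines a derivation when $\partial'$ is replaced by the universal one. Hence $v^d$ has a lift $\hat v\in(pM_n(\mathcal R)p)^N$ such that
\[
(u-1)\hat v=y_1(u'-1)+y_2e_-'
\]
for some $y_1,y_2$ in the same space. The vectors of $E$ are bounded for the left action. So there is a constant $K$ with $\|xy\|_2\le K\|x\|_2$ for $y\in\{\hat v,y_1\}$ and all rows $x\in\fA^N$. We have $\|g'_\lambda\|\le\lambda^{-1/2}$, $\|(u'-1)g'_\lambda\|\le\lambda^{1/2}$ and $e'_-g'_\lambda=0$. Therefore
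\[
\|x(1+\lambda-u)\hat vg'_\lambda\|_2\le2K\lambda^{1/2}\|x\|_2.
\]
Replacing $x$ by $x(1-e)(1+\lambda-u)^{-1}$ gives
\[
\|x(1-e)\hat vg'_\lambda\|_2\le2K\|xg_\lambda\|_2.
\]
In the limit we obtain a bounded bimodule map $Q\colon\cH\to\tilde\cH$ with $Q\partial=\tilde\partial\phi$. Put $\sigma(\theta\otimes\xi)=Q(\theta)\xi$. This is bounded because $E$ is finitely generated projective on the left.
\end{proof}

We use the same letter for the closure of $\nabla$, and put $L=\nabla^*\nabla$. Extend $\mathcal J$ to matrices as an adjoint operation. Then $\mathcal J\zeta_1=-\zeta_1$, so $\mathcal J\zeta=-\zeta$, and $\nabla$ is compatible with the $M'$-valued inner product. Together with the Leibniz rule, this gives
\begin{equation}\label{eq:metric}
\langle\xi',L(\xi b)-(L\xi)b-\xi L_0'(b)\rangle=-2\langle\xi'\otimes\partial'b^*,\nabla\xi\rangle.
\end{equation}

\begin{lemma}\label{L:pert}
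The operator $L$ is the restriction to $\cE$ of an operator $L_0'+b$ on $(L^2M')^n$ which commutes with $p$. Here $b$ is self-adjoint and lies in the norm closure of $M_n(A'+A'[L_0',A'])\subset M_n(\cT')$. A bounded right-linear operator on $\cE$ which commutes with $L$ has entries in $C^r(S_{N'}^+)$.
\end{lemma}

\begin{proof}
Write $\nabla\xi=\partial'\xi+(\zeta-\partial'p)\xi$ and expand $\|\nabla\xi\|^2$. On the complement of $\cE$, use $(1-p)L_0'(1-p)$. The $j$th term of \eqref{eq:zeta} has exponentially small norm and has entries in $\cH'_{\le K(j+1)}$. By Lemma \ref{L:RD} and \eqref{eq:carre}, we get $b=\sum b_j$, where $b_j\in M_n(A'+A'[L_0',A'])$ has exponentially small norm and changes the level $r$ by $O(j)$.

It follows that $\bigcap_j\operatorname{dom}L^j$ consists of the vectors whose components at level $r$ decay faster than any power of $r$. An operator commuting with $L$ preserves this space. The last claim now follows from rapid decay.
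\end{proof}

A bounded right-linear map $x$ between completed correspondences is \emph{parallel} if $(x\otimes1)\nabla\subset\nabla x$, and the same holds for $x^*$. Such maps intertwine the operators $L$. The range of a parallel projection inherits a connection.

\begin{lemma}\label{L:parallel}
\begin{enumerate}
\item The algebra $\End(\cE)$ is finite dimensional, and all bounded bimodule maps are parallel.
\item If $x$ is parallel, then so is $x\otimes1_Y$ for every finite correspondence $Y$ from $A'$ to some $\cO(S_{N''}^+)$ with $N''\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By taking direct sums, it suffices to consider endomorphisms. The vector $\zeta$ is bounded on both sides by Lemma \ref{L:RD}. So the Leibniz rule and \eqref{eq:gap} give
\[
\|\tilde\partial\cP x\|\le\tfrac4N\|\tilde\partial x\|+K\|x\|_2\qquad(x\in\tilde A).
\]
The powers of $\cP$ on $L^2\tilde A$ converge strongly to the projection onto the central vectors. By iteration and density, each $z\in\End(\cE)$ lies in the domain of the closure of $\tilde\partial$, and $\|\tilde\partial z\|\le K'\|z\|_2$. This domain embeds compactly in $L^2\tilde A$, so $\End(\cE)$ is finite dimensional. Now differentiate $\cP z=z$. Since $z$ commutes with $\phi(A)$ and $\tilde\partial\phi$ is harmonic, we get $\cP\tilde\partial z=\tilde\partial z$. Hence $\tilde\partial z=0$.

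(2) The formula
\begin{equation}\label{eq:tensor}
\nabla(\xi\otimes\theta)=(1\otimes\sigma_Y)(\nabla\xi\otimes\theta)+\xi\otimes\nabla\theta
\end{equation}
defines a harmonic right connection on $E\otimes Y$, so it is the canonical one. It extends by closure to $\xi\in\operatorname{dom}\nabla$, and the claim follows.
\end{proof}

Since $\ker\partial=\bC1$, part (1) shows that $\End(L^2M)=\bC$. By Proposition \ref{P:CS}, $\cH_s$ is then irreducible for generic $s$. In particular, $\cN$ is a factor.

\begin{lemma}\label{L:gibbs}
Let $b$ be bounded and self-adjoint on $(L^2M)^n$. Then $\Tr e^{-t(L_0+b)}\asymp(t-2)^{-1}$ as $t\downarrow2$. Any limit of the corresponding Gibbs states vanishes on $\mathbb K$ and induces a normal state on $M_n(\cN)$. If $b\in M_n(\cT)$, this state is faithful and has modular group $\Ad e^{-2it(\beta_0+b)}$. The mirror statements also hold.
\end{lemma}

\begin{proof}
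The first claim follows from $\dim A_r\asymp e^{2x_r}$ and the min-max principle, and it implies that the limit vanishes on $\mathbb K$. For $b=0$ the limit on $M_n(\cB)$ is $\tr\otimes\varphi$. The relative entropy of the Gibbs state for $b$ with respect to the one for $0$ is at most $2t\|b\|$. By monotonicity and lower semicontinuity \cite[Chapter 5]{OP}, the limit has finite entropy relative to $\tr\otimes\varphi$, and so it is normal. If $b\in M_n(\cT)$, the limit is also a KMS state for the perturbed dynamics. Its support is then central, so it is faithful.
\end{proof}

By symmetry, $E$ also has a harmonic left connection $\nabla^\circ\colon E\to\cH\otimes\cE$. Its Laplacian $L^\circ$ is a restriction of $L_0+b^\circ$ on $(L^2M)^{n'}$, where $b^\circ\in M_{n'}(\cT^\circ)$.

\begin{proposition}\label{P:leftright}
We have $L=L^\circ$.
\end{proposition}

\begin{proof}
The map $\sigma\nabla^\circ-\nabla$ is left-linear, so it is a vector in $\bar\cE\otimes\cE\otimes\cH'$, which is a representation of $\fA'$. This vector is fixed by $\cP'$, because $\nabla^\circ$ and $\partial'$ are harmonic. By \eqref{eq:gap}, $\sigma\nabla^\circ=\nabla$.

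Proposition \ref{P:CS} gives $\sigma^*\sigma=1\otimes c$ with $c\in\End(\cE)$. By Lemma \ref{L:parallel}, $c$ commutes with both Laplacians, and $L=cL^\circ$. Let $z$ be a nonzero eigenprojection of $c$. By Lemma \ref{L:pert} and the faithfulness in Lemma \ref{L:gibbs}, both $\Tr(ze^{-tL})$ and $\Tr(ze^{-tL^\circ})$ are comparable to $(t-2)^{-1}$ as $t\downarrow2$. So the eigenvalue is $1$.
\end{proof}

\section{Rigidity of Finite Correspondences}\label{S:rigid}

Let $z$ be a minimal projection in $\End(\cE)$. Until Theorem \ref{T:rigid}, we write $\cE$ for the irreducible bimodule $z\cE$.

\subsection{Extension to the Boundary}
Consider the Hilbert space
\[
\fH=\cE\otimes L^2\cN'=z(L^2\cN')^n,
\]
which is an equivalence bimodule between $\tilde\cN=zM_n(\cN')z$ and $\cN'$. Let $\beta$ be the restriction of $\beta_0'+b$ to $\fH$, with $b$ as in Lemma \ref{L:pert}. The mirror image of $\cH_s'$ is $L^2\cN'$ with right action twisted by $\gamma'_{-s}$. Its intertwiners $I_s^\circ$ are left-linear, so they act on $\fH$. They have the form \eqref{eq:KS}, with $\kappa'$ in place of $\kappa$ and with projections $P_j^\circ$. The range of $P_0^\circ$ is $\cE\otimes\Omega'$.

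\begin{proposition}\label{P:weyl}
There is a unitary identification $\fH\cong L^2\cN\otimes\cE$ of $M$-$M'$ bimodules, under which $e^{s\beta}$ implements $\gamma_s$ on $\cN$. After a real constant is added to $\beta$,
\begin{equation}\label{eq:weyl}
e^{s\beta}I_se^{s\beta}=I_s^\circ\qquad(s\in i\bR).
\end{equation}
\end{proposition}

\begin{proof}
In the left module picture, $z$ and $b^\circ$ commute with $\cT$ modulo compacts. So $y\mapsto zyz$ is a homomorphism from $\cB$ to the Calkin algebra of $\cE$. By Proposition \ref{P:leftright}, it carries $\gamma_{it}$ to $\Ad e^{itL}$. The subalgebra $zM_n(\cB')z$ contains $A$ and is invariant under $\Ad e^{itL}$, so it contains the image of $\cB$.

Let $\tilde\varphi$ be a limit of the Gibbs states of $L$ on $\cE$ as $t\downarrow2$. We apply Lemma \ref{L:gibbs} on both sides. On the right, it shows that $\tilde\varphi$ is a faithful normal state on $\tilde\cN$ with modular group $\Ad e^{-2it\beta}$. On the left, it shows that the pullback of $\tilde\varphi$ to $\cB$ is normal. This pullback is a KMS state and $\cN$ is a factor, so it equals $\varphi$. We obtain an inclusion $\cN\subset\tilde\cN$ which is invariant under the modular group. Hence $L^2\cN\subset L^2\tilde\cN$ as $\cN$-bimodules.

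Since $\cE$ has a finite left basis of bounded vectors, the natural map
\[
L^2\cN\otimes_M\cE\to L^2\tilde\cN\otimes_{zM_n(M')z}\cE=\fH
\]
is bounded. It is nonzero, and it is $\cN$-$M'$ linear. Twist the left action of $A$ by $\gamma_s$, with $s$ generic. The source is then irreducible by Proposition \ref{P:CS}. So is the target, by the mirror statement, since conjugation by $e^{s\beta}$ moves the twist to the right action. Thus the map is a multiple of a unitary.

For generic $s$, the two sides of \eqref{eq:weyl} intertwine the same pair of irreducible bimodules. By continuity, $e^{s\beta}I_se^{s\beta}=m(s)I_s^\circ$ on $i\bR$, with $|m|=1$ and $m(0)=1$.

Formula \eqref{eq:KS} extends $I_s$ and $I_s^\circ$ to contractive holomorphic functions on $\re s>0$, strongly continuous up to the boundary. They equal $1$ on the ranges of $P_0$ and $P_0^\circ$, respectively. Let $\fH_c$ be the space of vectors with compact $\beta$-spectrum, and take coefficients between such vectors. At each point of the closed half-plane, both $e^{s\beta}I_se^{s\beta}$ and $I_s^\circ$ have a nonzero coefficient. So $m$ extends to a holomorphic function without zeros. A vector in $\fH_c$ close to a unit vector in the range of $P_0^\circ$ gives $|m(s)|\le Ke^{K\re s}$, and $1/m$ is bounded in the same way. By reflection, the harmonic function $\log|m|$ is linear. Hence $m(s)=e^{as}$ with $a\in\bR$, and we subtract $a/2$ from $\beta$.
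\end{proof}

\subsection{Recovering the Length Operator}
Let $W^\circ\colon\cE\to\fH$ be the isometry $\xi\mapsto\xi\otimes\Omega'$. We now show that \eqref{eq:weyl} forces the analogue of \eqref{eq:spherical} on $\cE$.

\begin{proposition}\label{P:length}
There is a self-adjoint operator $\Lambda_\cE$ on $\cE$, with spectrum in $\{\kappa,2\kappa,3\kappa,\dots\}$, such that
\[
W^{\circ*}e^{(s-1)\beta}W^\circ=\Phi_s(\Lambda_\cE)\qquad(\re s=1).
\]
Moreover, $L-\psi(\Lambda_\cE)$ is a scalar, and $N=N'$.
\end{proposition}

\begin{proof}
By analytic continuation,
\begin{equation}\label{eq:forms}
\langle\theta,I_s\theta\rangle=\langle e^{-s\beta}\theta,I_s^\circ e^{-s\beta}\theta\rangle\qquad(\theta\in\fH_c,\ s>0).
\end{equation}
We use this at the two points where \eqref{eq:KS} reads $I_1=P_0$ and $I_2=P_0-P_1/(N-1)$.

At $s=1$ we get $\|P_0\theta\|=\|W^{\circ*}e^{-\beta}\theta\|$. So $W=e^{-\beta}W^\circ$ is bounded and $WW^*=P_0$. As $W$ is injective, it is an isometry. Define a positive operator-valued measure $\mu$ on $\bR$ by
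\[
\int f\,d\mu=W^*f(\beta)W^\circ.
\]
Then $\int e^{\pm y}d\mu(y)=1$. From \eqref{eq:weyl} we have $I_se^{s\beta}W^\circ=e^{-s\beta}W^\circ$ for $s\in i\bR$. Applying $W^*$ shows that $\mu$ is symmetric. Applying $P_1$ and clearing the denominator gives
\[
P_1\big(e^\kappa\sinh s(\beta-\kappa)-e^{-\kappa}\sinh s(\beta+\kappa)\big)W^\circ=0.
\]
By Fourier inversion, for every odd $o\in C_c^\infty(\bR)$,
\begin{equation}\label{eq:odd}
P_1f(\beta)W^\circ=0,\qquad\text{where }f(y)=e^\kappa o(y-\kappa)-e^{-\kappa}o(y+\kappa).
\end{equation}

At $s=2$, \eqref{eq:forms} gives $\|W^*\theta\|\le\|W^*e^{-\beta}\theta\|$ for all $\theta\in\fH_c$ with $P_1\theta=0$. So there is a contraction $R$ on $\cE$ with $W^*\theta=RW^*e^{-\beta}\theta$ for all such $\theta$. For $f$ as in \eqref{eq:odd}, this yields $\int f\,d\mu=R\int e^{-y}f\,d\mu$. Since $\mu$ is symmetric and $o$ is odd, the last identity reads
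\begin{equation}\label{eq:R}
\cosh\kappa\int o(y+\kappa)\,d\mu(y)=R\int o(y+\kappa)\cosh(y+\kappa)\,d\mu(y).
\end{equation}

For a bounded even Borel function $f$, put
\[
\Pi(f)=\int f(y+\kappa)\frac{\sinh(y+\kappa)}{\sinh\kappa}\,d\mu(y).
\]
This is a bounded self-adjoint measure, not yet known to be positive, and $\Pi(1)=1$. Let $f_0(x)=\cosh\kappa/\cosh x$. By \eqref{eq:R} and dominated convergence, $R\,\Pi(f)=\Pi(f_0f)$. Hence $R^j=\Pi(f_0^j)$ for all $j$. In particular $R$ is self-adjoint, and comparison of moments shows that $\Pi$ is its spectral measure, transported by $f_0$. Thus $\Pi(f)=f(\Lambda_\cE)$ for a self-adjoint operator $\Lambda_\cE\ge\kappa$. Taking $f(x)=\sinh sx/\sinh x$ with $|\re s|\le1$, we get
\[
\frac{\sinh s\Lambda_\cE}{\sinh\Lambda_\cE}=\frac{\sinh s\kappa}{\sinh\kappa}\int e^{sy}\,d\mu(y).
\]
This is the stated formula. The value $s=i\pi/\kappa$ gives the claim about the spectrum. On the eigenspace $\Lambda_\cE=n\kappa$, the measure $\mu$ is the uniform probability measure on
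\begin{equation}\label{eq:progression}
\{(1-n)\kappa,\ (3-n)\kappa,\ \dots,\ (n-1)\kappa\}.
\end{equation}

Next, differentiate \eqref{eq:spherical} at $s=1$. The compression of $\beta_0'$ by the left-linear isometry $a\mapsto a\Omega'$ is $L_0'$. This compression therefore sends the class in $\cB'$ of any $y\in A'+A'[L_0',A']$ back to $y$. By Lemma \ref{L:pert}, $W^{\circ*}\beta W^\circ$ equals $L$ plus a constant on the smooth vectors. Differentiating the formula of the proposition shows that it also equals $\psi(\Lambda_\cE)$ there. These vectors form a core for $L$, so $L-\psi(\Lambda_\cE)$ is scalar.

In particular, $\Lambda_\cE$ is unbounded, so some $n\ge2$ occurs in \eqref{eq:progression}. The construction of $\Lambda_\cE$ applies equally with $(I,W,\beta)$ and $(I^\circ,W^\circ,-\beta)$ exchanged. It then describes the same measure $\mu$ by progressions of step $2\kappa'$. Hence $\kappa=\kappa'$.
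\end{proof}

\subsection{Even and Odd Correspondences}
We now drop the primes. Since $\gamma$ has period $i\pi/\kappa$, the unitary $e^{i\pi\beta/\kappa}$ commutes with both actions of $\cN$ on $\fH$. By irreducibility it is a scalar, and by \eqref{eq:progression} this scalar is $\pm1$. We call $\cE$ \emph{even} or \emph{odd} accordingly, and use the same words for direct sums of bimodules of one parity. The bimodule $L^2M$ is even.

\begin{lemma}\label{L:even}
If $\cE$ is even, then $(\cE,\nabla)$ is a finite direct sum of copies of $(L^2M,\partial)$.
\end{lemma}

\begin{proof}
The spectrum of $\Lambda_\cE$ lies in $\{x_r:r\ge0\}$. By \eqref{eq:progression},
\[
Q_r:=\mu(\{2r\kappa\})-\mu(\{(2r+2)\kappa\})=d_r^{-1}1_{\{x_r\}}(\Lambda_\cE).
\]
Write $\rho$ for the right action on $\cE$. We have $W^\circ(\xi a)=(W^\circ\xi)\gamma_1(a)$, so \eqref{eq:eigen} gives
\[
\sum_{i,j}\rho(u_{ij})\Phi_s(\Lambda_\cE)\rho(u_{ij})=4\cosh^2(\kappa s)\Phi_s(\Lambda_\cE).
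\]
Comparing Fourier coefficients, we see that the $Q_r$ satisfy the recursion of the characters $\chi_r$. Hence $\sum_{i,j}\rho(u^r_{ij})Q_0\rho(u^r_{ij})^*=Q_r$. Put $\cE_0=Q_0\cE$. Then $\cE_0A_r$ is the eigenspace $\Lambda_\cE=x_r$. These spaces are orthogonal and span $\cE$, so $\cE=\cE_0\otimes L^2M$ as a right module. Moreover, $L-1\otimes L_0$ is scalar. For $\xi\in\cE_0$, the left side of \eqref{eq:metric} therefore vanishes, and $\nabla\xi=0$.
\end{proof}

\begin{lemma}\label{L:parity}
Parity is multiplicative under tensor products and is preserved by conjugation.
\end{lemma}

\begin{proof}
For irreducible $\cE$, the maps
\[
\sigma_s=(1\otimes e^{s\beta_0})e^{-s\beta}\colon\cH_s\otimes\cE\to\cE\otimes\cH_s\qquad(s\in i\bR)
\]
form a continuous family of unitary bimodule maps. On $L^2\cN$ we have $I_s^\circ=e^{s\beta_0}I_se^{s\beta_0}$, since both intertwiners fix $\Omega$. So \eqref{eq:weyl} becomes
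\begin{equation}\label{eq:braid}
\sigma_{-s}(I_s\otimes1)=(1\otimes I_s)\sigma_s.
\end{equation}
At $s_0=i\pi/2\kappa$ we have $\cH_{s_0}=\cH_{-s_0}$, and $\sigma_{s_0}^{-1}\sigma_{-s_0}=e^{i\pi\beta/\kappa}$ is the parity. For a reducible bimodule, take the direct sum of these families.

Consider any other continuous unitary family satisfying \eqref{eq:braid}. By Proposition \ref{P:CS} and continuity, it has the form $\sigma_s(1\otimes c_s)$ with $c_s=c_{-s}\in\End(\cE)$. So it gives a conjugate parity operator. On $\cE_1\otimes\cE_2$ we may therefore use the composite of the two families, and multiplicativity follows. The claim about conjugates follows from $L^2M\subset\cE\otimes\bar\cE$.
\end{proof}

\begin{lemma}\label{L:F}
The canonical connection on $\cF=\bigoplus_xu_xL^2M$ is $\bigoplus_xu_x\partial$, and $\cF$ is odd. The only parallel maps among the modules $L^2M$ and $u_xL^2M$ are the scalar endomorphisms.
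\end{lemma}

\begin{proof}
Sum \eqref{eq:fourier} over $a$. The matrix $\zeta_1$ of Proposition \ref{P:conn} is diagonal, and its entry at $x$ is proportional to
\[
\sum_yu_xu_y\,\partial(u_yu_x)u_x=u_x\Big(\sum_yu_y\partial u_y\Big)u_x+Nu_x\partial(u_x)u_x=0.
\]
This proves the first claim. A vector killed by $\nabla$ has scalar $M$-valued inner product with itself. Since $u_xL^2M$ has dimension $1/N<1$, it contains no nonzero such vector. So there are no nonzero parallel maps between $L^2M$ and $u_xL^2M$, and $\cF$ is odd by Lemma \ref{L:even}. The parallel endomorphisms of $L^2M$ form $\ker\partial=\bC$.

A parallel map $u_xL^2M\to u_yL^2M$ is multiplication by some $a\in u_yMu_x$ with $u_y\partial(a)u_x=0$. Then $\partial a=\partial(u_y)a+a\partial(u_x)$, and the two terms are orthogonal. By \eqref{eq:carre},
\[
\|\partial a\|^2=\psi(x_1)(1-1/N)\|a\|_2^2.
\]
On the other hand, $\|\partial a\|^2\ge\psi(x_1)(\|a\|_2^2-|h(a)|^2)$. So $|h(a)|^2\ge\|a\|_2^2/N$. Since $h(a)=\langle u_x,a\rangle=\langle u_y,a\rangle$, equality holds in the Cauchy--Schwarz inequality, and $a\in\bC u_x\cap\bC u_y$.
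\end{proof}

\begin{theorem}\label{T:rigid}
Let $E$ be a nonzero finite correspondence between $\cO(S_N^+)$ and $\cO(S_{N'}^+)$, where $N,N'\ge5$. Then $N=N'$, and the left and right dimensions of $\cE$ agree. As right modules with connection, the even part of $\cE$ is a finite sum of copies of $L^2M$, and the odd part is a finite sum of modules $u_{ij}L^2M$.
\end{theorem}

\begin{proof}
We may pass to an irreducible summand. Proposition \ref{P:length} gives $N=N'$. If $\cE$ is even, Lemma \ref{L:even} applies to both $\cE$ and $\bar\cE$. By Proposition \ref{P:leftright}, both dimensions of $\cE$ equal $\dim\ker L$.

If $\cE$ is odd, then $\cE\otimes\bar\cF$ is even, so it is a multiple of $(L^2M,\partial)$. By Lemma \ref{L:parallel}, $\cE\subset(\cE\otimes\bar\cF)\otimes\cF$ is a parallel summand of a multiple of $\cF$. Lemma \ref{L:F} now gives its form. Tensoring with $\bar\cF$ multiplies both dimensions by $N$, so they agree for $\cE$ as well.
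\end{proof}

\section{Optimality of the Matrix Size}\label{S:opt}

\subsection{Clifford Theory}
Let $D$ be a tracial $*$-algebra which has a finite $D$-$A$ correspondence $Y$ on whose completion $D''$ acts faithfully. A bounded right-linear map $x$ between completed finite $A$-$D$ correspondences is called \emph{parallel} if $x\otimes1_Y$ is parallel. Any other finite $D$-$A$ correspondence $Y'$ embeds, after completion, in $Y\otimes(\bar Y\otimes Y')$. So by Lemma \ref{L:parallel} the map $x\otimes1_{Y'}$ is parallel too, and the notion does not depend on $Y$. From now on we suppress completions.

Let $\cM(D)$ be the category whose objects are the ranges of parallel projections and whose morphisms are the parallel maps. By Theorem \ref{T:rigid} and Lemma \ref{L:F}, it is semisimple, and the simple objects of $\cM(A)$ are $L^2M$ and the $u_{ij}L^2M$. Tensoring on the right with a finite correspondence is a functor between these categories. This includes restriction and induction along finite extensions.

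Every simple summand of the object induced from a simple object $x$ contains $x$ upon restriction. Indeed, $x$ generates the induced module, so the projection onto the summand does not vanish on $x$. We refer to this as reciprocity.

\begin{lemma}\label{L:cliff}
Let $D_1$ be a twisted crossed product of $D$ by $G$, and let $y\in\cM(D_1)$ be simple. Then there is a divisor $t$ of $|G|$ such that every simple summand of $y|_D$ has $D$-dimension $\dim_D(y)/t$.
\end{lemma}

\begin{proof}
Let $y$ be a summand of the $A$-$D_1$ correspondence $E$, and let $Y$ be a faithful $D_1$-$A$ correspondence. For $x\in G$, the map $\xi\otimes\theta\mapsto\xi w_x\otimes w_x^*\theta$ is a bimodule automorphism of $E\otimes_DY$, so it is parallel. Hence conjugation by right multiplication with $w_x$ defines an action of $G$ on the finite dimensional C$^*$-algebra $\End_{\cM(D)}(y)$. This action preserves $D$-dimensions, and its fixed point algebra is $\End_{\cM(D_1)}(y)=\bC$.

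So the blocks are permuted transitively, and the stabilizer $G_0$ of a block $M_n$ acts on it through an irreducible projective representation. Then $n$ divides $|G_0|$, and we take $t=n[G:G_0]$.
\end{proof}

Let $Y=A^{\ell^2}$ be the $A_B$-$A$ correspondence given by the inclusion $A_B\subset M_{\ell^2}(A)$ of Proposition \ref{P:construct}. The block sizes of $B$ appear in $\cM(A_B)$ as follows.

\begin{lemma}\label{L:simples}
The object $\bar Y\in\cM(A_B)$ is a multiple of a simple object of dimension $1$. For $i\in X_r$, the object $u_{ii}L^2M\otimes\bar Y$ is a multiple of a simple object $y_r$ of dimension $n_r^2/N$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the action of $\Gamma^2$ on $A$ by row and column permutations. By construction, $A_B$ is the fixed point algebra of an action $\Ad(w'_x)\circ\alpha_x$ on $M_{\ell^2}(A)$. Here $w'$ is obtained from $w$ by exchanging, up to signs, the two $Z$-coordinates in each copy of $\Gamma$. On the rows $\bar Y$, put $U_x\xi=\alpha_x(\xi)w_x'^*$. These unitaries are right $A_B$-linear and form a nondegenerate projective representation. They are parallel, because $\alpha_x$ permutes the $u_{ij}$ and so preserves the harmonicity condition.

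By \eqref{eq:tensor}, tensoring on the left with $u_{ij}L^2M$ compresses a connection by $u_{ij}$. So the $U_x$ also act as parallel unitaries on $\cF\otimes\bar Y=\bigoplus_{i,j}u_{ij}\bar Y$, permuting the summands. Consider the action of $\Gamma^2$ on $\End_{\cM(A_B)}(\cF\otimes\bar Y)$ from the proof of Lemma \ref{L:cliff}. Its fixed point algebra is $\bC^{X\times X}$ by Lemma \ref{L:F}, and each spectral subspace contains one of the $U_x$. Hence the endomorphism algebra is $\bigoplus_x\bC^{X\times X}U_x$.

Its corner at $(i,i)$ is spanned by the $U_x$ with $x$ in the stabilizer $\Gamma_r'\times\Gamma_r'$. This is a full matrix algebra of size $\ell^2/n_r^2$. The module $u_{ii}\bar Y$ has $A_B$-dimension $\ell^2/N$, so its simple summands have dimension $n_r^2/N$. In the same way, $\bar Y$ has endomorphism algebra $M_{\ell^2}$ and dimension $\ell^2$.
\end{proof}

\subsection{The Lower Bounds}

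\begin{theorem}\label{T:lower}
Let $N,N'\ge5$. Suppose that $A_B\subset D_1\subset M_k\otimes\cO(S_{N'}^+)$, where the two inclusions are twisted crossed products by finite groups $G_1$ and $G_2$. Then $N'=N$ and $|G_1||G_2|=k^2$. Moreover, at least one of the following holds:
\begin{enumerate}
\item $\ell^2$ divides $k$;
\item $N$ divides $k$, and $\ell^2/g^2$ divides $|G_1|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C=\cO(S_{N'}^+)^k$ be the module of columns, viewed as a finite correspondence with left algebra $A_B$. Put $E=\bar Y\otimes_{A_B}C$. As $A_B$-modules, $C^{\oplus k}$ is free of rank $|G_1||G_2|$, and $\bar Y^{\oplus\ell^2}$ is free of rank $\ell^4$. So $E$ has left dimension $\ell^2|G_1||G_2|/k$ and right dimension $\ell^2k$. Theorem \ref{T:rigid} gives $N'=N$ and $|G_1||G_2|=k^2$.

The simple objects of $\cM(M_k(A))$ are $\bar C$ and the $u_{ab}\bar C$. Their $A_B$-dimensions are $k$ and $k/N$. The object induced from $y_r$ is $(y_r\otimes C)\otimes\bar C$. By Lemma \ref{L:simples}, $u_{ii}L^2M\otimes E$ is a multiple of $y_r\otimes C$.

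Suppose first that $E$ has a nonzero even part. By Lemma \ref{L:parity}, $u_{ii}L^2M\otimes E$ then contains some $u_{ab}L^2M$, and hence so does $y_r\otimes C$. By reciprocity, $y_r$ occurs in the restriction of $u_{ab}\bar C$. Two applications of Lemma \ref{L:cliff} show that $k/N$ is an integer multiple of $n_r^2/N$. This holds for every $r$, so (1) follows.

Suppose now that $E$ is odd. Then $u_{ab}\bar C\otimes Y=u_{ab}L^2M\otimes\bar E$ is a multiple of $L^2M$. So the restriction of $u_{ab}\bar C$ to $A_B$ embeds in a multiple of $\bar Y$. By Lemma \ref{L:simples}, its dimension $k/N$ is an integer.

Likewise, each $y_r\otimes C$ is a nonzero multiple of $L^2M$. By reciprocity, all the $y_r$ occur in the restriction of the single simple object $\bar C$. By Lemma \ref{L:cliff}, the simple summands of $\bar C|_{D_1}$ have a common $A_B$-dimension. By the same lemma, for each $r$ this dimension equals $t_rn_r^2/N$ with $t_r$ dividing $|G_1|$. Hence $n_r^2$ divides $|G_1|n_s^2$ for all $r$ and $s$. So $\ell^2$ divides $|G_1|g^2$, and (2) follows.
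\end{proof}

Take $G_1$ to be trivial. Then case (2) forces $\ell=g$, and since $g^2$ divides $N$, we again find that $\ell^2$ divides $k$. Together with Proposition \ref{P:construct}, this proves Theorem \ref{THA}. Taking $G_1=G_2=\Gamma$ gives the first part of Theorem \ref{THB}. The rest is contained in the following corollary.

\begin{corollary}\label{C:opt}
For $N\ge5$, let $k(B)$ be the least $k$ for which an isomorphism \eqref{eq:main} exists. Then $\ell^2/g^2\le k(B)\le\ell^2$. We have $k(B)=\ell^2$ if $\gcd(g,\ell/g)=1$ or if $N\ge\ell^2$. Moreover,
\[
\max_{\dim B=N}\log k(B)=(2+o(1))(N\log N)^{1/3}.
\]
\end{corollary}

\begin{proof}
The first two claims follow from Proposition \ref{P:construct}, Theorem \ref{T:lower} and the fact that $g^2$ divides $N$.

Let $x$ be the largest prime with $\sum_{p\le x}p^2\le N$. The prime number theorem gives $x\sim(N\log N)^{1/3}$. Take one block of each prime size $p\le x$, and fill up with blocks of size $1$. Then $g=1$ and $\log\ell\sim x$, which gives the lower bound.

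Conversely, for any $B$ we have $\sum_{p\mid\ell}p^{2\nu_p}\le N$. So $\ell$ has $j\le\pi(x)$ distinct prime factors. By the inequality of arithmetic and geometric means, $\log\ell^2\le j\log(N/j)\le(2+o(1))x$.
\end{proof}

\end{document}
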